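\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\add}{{\rm Add}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\FB}{{\mathbb B}}
\newcommand{\FP}{{\mathbb P}}
\newcommand{\FQ}{{\mathbb Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cof}{\mathop{\rm cof}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newcounter{savedcount}

\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\par\bigskip}

\title{Large Cardinals with Few Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the Ultrapower Axiom holds and $\kappa$ is strongly
compact, then the universe is a generic extension of $\HOD$ by a
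forcing of size less than $\kappa$. This settles the supercompact case
of a question of Gabriel Goldberg. The proof also gives, in ZFC, a
converse to the uniqueness of lifts through small forcing. Using an
observation of James Cummings, we then show under the GCH that the
bound $\kappa$ cannot be lowered, and that the Ultrapower Axiom with a
proper class of Woodin cardinals does not make the universe a generic
extension of $\HOD$ at all. Several open questions close the paper.
\end{abstract}

\section{Introduction and Preliminaries}\label{s1}

A universe whose measures are few and well organized tends to be close
to $\HOD$, and it is natural to ask how close it must be. In \cite{G1},
Goldberg developed the theory of the Ultrapower Axiom (UA), a comparison
principle for ultrapowers that holds in all known canonical inner
models. He showed there that if UA holds and $\kappa$ is supercompact,
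then $V=\HOD_A$ for some $A\subseteq\kappa$. Hence $V$ is a generic
extension of $\HOD$ by a forcing of size at most $2^{2^\kappa}$. The
parameter cannot simply be dropped, because adding a Cohen real
preserves UA. In \cite{BK}, Ben-Neria and Kaplan added unbounded subsets
to a measurable cardinal while preserving both its measurability and UA,
but their model satisfies $V=\HOD$.

Goldberg asked whether the parameter may really have to be as large as
$\kappa$. As recorded in \cite{Kap}, the question is whether a model of
UA can contain a measurable, strong or supercompact cardinal $\kappa$
such that $V\neq\HOD_X$ for every $X\in V_\kappa$. In \cite{Kap}, Kaplan
showed that this is possible for a measurable cardinal and for a strong
cardinal, by forcing over the corresponding canonical inner models. The
supercompact case was left open.

We prove that in this case the answer is the opposite one.

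\begin{maintheorem}\label{Main}
Assume UA, and let $\kappa$ be strongly compact. Then $V=\HOD_X$ for
some $X\in V_\kappa$, and $V$ is a generic extension of $\HOD$ by a
forcing of size less than $\kappa$.
\end{maintheorem}

\noindent In particular, the large cardinal structure of $V$ from
$\kappa$ upward is that of $\HOD$. The role of UA in the proof is
limited, and Theorem \ref{Converse} isolates a statement of ZFC: if $V$
is a generic extension of $\HOD$ and $\kappa$ is strongly compact, then
the forcing can be taken to have size less than $\kappa$ if and only if
each $\kappa$-complete ultrapower embedding is determined by its target.

We also show that these results are sharp. Theorem \ref{Preserve} gives
a class of forcings that preserve UA over an arbitrary model of UA and
the GCH, whereas the preservation theorems of \cite{BK} and \cite{Kap}
concern canonical inner models. It follows that the parameter $X$ can be
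made to have arbitrarily high rank below the least supercompact cardinal
(Corollary \ref{Sharp}). It also follows that UA is consistent with a
proper class of Woodin cardinals and $V\neq\HOD_X$ for every set $X$
(Corollary \ref{Woodin}).

Theorem \ref{Preserve} draws on the paper \cite{ACH} of Apter, Cummings and
Hamkins. They bound the number of measures in a forcing extension by
restricting each ultrapower embedding to the ground model. The
restriction lifts in only one way through small forcing, and, as
Cummings observed, this lift already determines the measure. In
Section \ref{s3} we use the observation as it stands. In Section
\ref{s2} our argument resembles theirs in reverse: we restrict an embedding to $\HOD$, count its
lifts, and infer from their scarcity that the forcing was small. That
different generic filters give different lifts of one embedding is an
idea going back to Kunen and Paris \cite{KP}. The relation between an
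embedding and its target is the subject of Goldberg's paper \cite{G2}.

We now fix terminology and state the results that we shall quote. We
write $\HOD_X$ for the class of sets hereditarily definable from ordinals
and the parameter $X$. By Vop\v enka's theorem, if $\gamma$ is infinite
and $A\subseteq\gamma$, then $\HOD_A$ is a generic extension of $\HOD$ by
a forcing of size at most $2^{2^\gamma}$. Generic extensions are by set
forcing unless we say otherwise. The pointwise image of $X$ under $j$ is
$j[X]$. A partial ordering is {\em ${<}\delta$-closed} if its descending
sequences of length less than $\delta$ have lower bounds. The usual
ordering for adding $\gamma$ Cohen subsets of $\delta$ is
$\add(\delta,\gamma)$.

An {\em ultrapower embedding} is a map $j_U:V\to M_U$, where $U$ is a
countably complete ultrafilter and $M_U$ is its transitive ultrapower.
A definable elementary embedding $j:V\to M$ is an ultrapower embedding
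if and only if there is some $a\in M$ such that every element of $M$ has
the form $j(F)(a)$. The {\em Ultrapower Axiom} says that any two
countably complete ultrafilters $U$ and $W$ have a {\em comparison}. This
is a pair of embeddings $i:M_U\to P$ and $k:M_W\to P$, which are
ultrapower embeddings as computed in $M_U$ and $M_W$ respectively, such
that $i\circ j_U=k\circ j_W$.

If $U$ and $W$ are ultrafilters on $\lambda$, then they have a comparison
if and only if there are countably complete ultrafilters $D_x$ and $E_y$
on $\lambda$, for $x,y<\lambda$, such that for every
$Z\subseteq\lambda\times\lambda$,
\begin{equation}\tag{$*$}
\{x\mid\{y\mid(x,y)\in Z\}\in D_x\}\in U
\iff
\{y\mid\{x\mid(x,y)\in Z\}\in E_y\}\in W.
\end{equation}
Indeed, given a comparison, put $a=i([{\rm id}]_U)$ and
$b=k([{\rm id}]_W)$. Let $\la D_x\mid x<\lambda\ra$ represent in $M_U$
the ultrafilter derived from $i$ using $b$, and let
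$\la E_y\mid y<\lambda\ra$ represent in $M_W$ the one derived from $k$
using $a$. Both sides of $(*)$ then say that $(a,b)\in i(j_U(Z))$.
Conversely, $(*)$ says that two iterated ultrapowers are given by the
same ultrafilter on $\lambda\times\lambda$. Thus UA for ultrafilters on
$\lambda$ depends only on $V_{\lambda+\omega}$. In particular, UA passes
to $V_\nu$ for every inaccessible $\nu$.

We need the following parts of Goldberg's theory. The last two are used
only in Section \ref{s3}, and they are all that the reader needs to know
about irreducible ultrafilters.

\begin{theorem}[{\cite[Chapters 5--8]{G1}}]\label{Goldberg}
Assume UA.
\begin{enumerate}
\item Every countably complete ultrafilter on an ordinal is ordinal
definable.
\item The least strongly compact cardinal is supercompact.
\item Every ultrapower embedding is a finite composition of embeddings,
each of which is the ultrapower of the preceding model by an irreducible
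ultrafilter of that model.
\item Assume also the GCH. If $U$ is an irreducible uniform ultrafilter
on a cardinal $\lambda$, then $M_U$ is closed under $\delta$-sequences
for every successor cardinal $\delta\le\lambda$.
\end{enumerate}
\end{theorem}

The next lemma is a special case of an observation of Schlutzenberg
(see \cite{G2}).

\begin{lemma}\label{Agree}
Two ultrapower embeddings with the same target agree on the ordinals.
\end{lemma}

\begin{proof}
Otherwise, let $\alpha$ be the least ordinal for which there are $U$ and
$W$ with $M_U=M_W$ and $j_U(\alpha)\neq j_W(\alpha)$. Then $\alpha$ is
defined by a formula $\varphi$ without parameters. For such $U$ and $W$,
each of $j_U(\alpha)$ and $j_W(\alpha)$ is the unique ordinal satisfying
$\varphi$ in $M_U=M_W$, a contradiction.
\end{proof}

Hamkins's theorem on closure points will be needed in the following
form.

\begin{theorem}[\cite{H}]\label{Closure}
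Let $c$ be a Cohen real over $V$, and let $G$ be generic over $V[c]$ for
a countably closed forcing of $V[c]$. If $j$ is an ultrapower embedding
of $V[c][G]$, then $j\restrict V$ is a definable class of $V$.
\end{theorem}

Standard facts about forcing and large cardinals, including the
L\'evy--Solovay theorem \cite{LS}, are used freely. They may be found in
\cite{J} and \cite{Kan}.

\section{Limiting the Distance from HOD at a Strongly Compact
Cardinal}\label{s2}

We begin with the proof of the Main Theorem.

\setcounter{savedcount}{\value{theorem}}
\setcounter{theorem}{0}
\begin{maintheorem}
Assume UA, and let $\kappa$ be strongly compact. Then $V=\HOD_X$ for
some $X\in V_\kappa$, and $V$ is a generic extension of $\HOD$ by a
forcing of size less than $\kappa$.
\end{maintheorem}
\setcounter{theorem}{\value{savedcount}}

\begin{proof}
We first recall Goldberg's argument that $V$ is a generic extension of
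$\HOD$. By Theorem \ref{Goldberg}(2), there is a supercompact cardinal
$\kappa_0$. Fix $A\subseteq\kappa_0$ with $V_{\kappa_0}\subseteq L[A]$.
Given a set of ordinals $S$, choose a supercompactness ultrapower $j_U$
with critical point $\kappa_0$ such that $S$ belongs to $M_U$ and has
rank below $j_U(\kappa_0)$. Then $S\in L[j_U(A)]$. We may take $U$ to be
an ultrafilter on an ordinal, and so by Theorem \ref{Goldberg}(1), both
$j_U(A)$ and $S$ are ordinal definable from $A$. Thus $V=\HOD_A$. By
Vop\v enka's theorem, $V=\HOD[G]$, where $G$ is $\HOD$-generic for a
partial ordering $\FB\in\HOD$. We may assume that the underlying set of
$\FB$ is an ordinal $\beta$.

Let $\lambda\ge\kappa$ be a regular cardinal greater than $\beta$, and
let $j:V\to M$ be the ultrapower by a fine, $\kappa$-complete measure on
$P_\kappa(\lambda)$. Put $s=[{\rm id}]$. Then $j[\lambda]\subseteq s$,
the set $s$ has size less than $j(\kappa)$ in $M$, and every element of
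$M$ has the form $j(f)(s)$. Let $N=\HOD^M$. The restriction of $j$ is an
elementary embedding of $\HOD$ into $N$, and $M=N[j(G)]$. Our aim is to
show that $j(G)$ is ordinal definable in $M$ from a bounded subset of
$j(\kappa)$.

\medskip
\noindent{\bf Claim 1.} {\em There is a set of ordinals $T\in N$ such
that $j[\lambda]\subseteq T$ and $|T|^M<j(\kappa)$.}
\medskip

We use Solovay's method of recognizing the range of an embedding by
stationary reflection \cite{S}. In $\HOD$, fix a sequence
$\vec S=\la S_\alpha\mid\alpha<\lambda\ra$ of pairwise disjoint
stationary subsets of $\lambda$ consisting of ordinals of cofinality
$\omega$. Since $|\FB|<\lambda$, these sets remain stationary in $V$.
Let $\sigma=\sup j[\lambda]$, and define
\[
T=\{\xi<j(\lambda)\mid M\models
\mbox{``$j(\vec S)_\xi\cap\sigma$ is stationary in $\sigma$''}\}.
\]
Since $j(\vec S)\in N$, the set $T$ is ordinal definable in $M$, and so
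$T\in N$. The embedding $j$ is continuous at ordinals of cofinality
$\omega$. Hence for each $\alpha<\lambda$, the set $j[S_\alpha]$ is
stationary in $\sigma$ in $V$. It is contained in
$j(\vec S)_{j(\alpha)}$, so $j(\alpha)\in T$. Finally, $s\cap\sigma$ is
cofinal in $\sigma$, and therefore $\cof^M(\sigma)<j(\kappa)$. Fix in $M$
a club in $\sigma$ of order type $\cof^M(\sigma)$. The sets
$j(\vec S)_\xi$ for $\xi\in T$ are pairwise disjoint and all meet this
club. So $|T|^M<j(\kappa)$, which proves Claim 1.

Let $Y$ be the image of $j(G)\cap T$ under the transitive collapse of
$T$. Then $Y\in M$ is a bounded subset of $j(\kappa)$, and $j(G)\cap T$
is ordinal definable in $M$ from $Y$. Let $\cH$ be the set of all
$H\in M$ such that
\begin{enumerate}
\item[(a)] $H$ is an $N$-generic filter on $j(\FB)$,
\item[(b)] $H\cap T=j(G)\cap T$, and
\item[(c)] $N[H]=M$.
\end{enumerate}
Clause (c) says in $M$ that every set is the value under $H$ of a name in
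$\HOD$. So $\cH$ belongs to $M$ and is ordinal definable there from $Y$.
Clearly $j(G)\in\cH$.

\medskip
\noindent{\bf Claim 2.} {\em For each $H\in\cH$, there is an ultrapower
embedding $j_H:V\to M$, given by a $\kappa$-complete ultrafilter, such
that $j_H(G)=H$.}
\medskip

By Claim 1 and (b), we have $j[G]\subseteq j(G)\cap T\subseteq H$. By
(a), then, $j\restrict\HOD$ lifts to an elementary embedding
\[
j_H:\HOD[G]\to N[H],\qquad j_H(\tau_G)=j(\tau)_H .
\]
Its domain is $V$, its target is $M$ by (c), and $j_H(G)=H$. It is
definable from parameters, and it agrees with $j$ on $\HOD$, so its
critical point is $\kappa$. It remains to find a single element that
generates $M$ over the range of $j_H$.

By (c), there is a name $\rho\in N$ with $\rho_H=j(G)$. We show that the
pair $(s,\rho)$ is as required. Fix $\eta$ such that $s$ and $\rho$ have
rank less than $j(\eta)$, and let $x\in M$. Write $x=j(f)(s)$, and let
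$\dot f\in\HOD$ be a name with $f=\dot f_G$. For $u,\tau\in V_\eta$, put
\[
F(u,\tau)=\bigl(\dot f_{\tau_G}\bigr)(u)
\]
whenever $\tau$ is a $\FB$-name, $\tau_G\subseteq\FB$, and
$\dot f_{\tau_G}$ is a function defined at $u$. Otherwise put
$F(u,\tau)=\emptyset$. Since $j_H(\dot f)=j(\dot f)$ and $j_H(G)=H$,
\[
j_H(F)(s,\rho)=\bigl(j(\dot f)_{\rho_H}\bigr)(s)
=\bigl(j(\dot f)_{j(G)}\bigr)(s)=j(f)(s)=x.
\]
This proves Claim 2.

We now use UA a second time, following Goldberg's proof that under UA an
ultrapower embedding is determined by its target. Let $H\in\cH$. The
embeddings $j$ and $j_H$ have a comparison. That is, there are
$i,k:M\to P$, both ultrapower embeddings as computed in $M$, such that
$i\circ j=k\circ j_H$. In particular $i(j(G))=k(H)$. By Lemma \ref{Agree}
applied in $M$, the embeddings $i$ and $k$ agree on the ordinals. So for
every ordinal $\alpha$,
\[
\alpha\in j(G)\iff i(\alpha)\in i(j(G))\iff k(\alpha)\in k(H)
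\iff\alpha\in H .
\]
Hence $H=j(G)$.

Thus $j(G)$ is the only element of $\cH$, and so it is ordinal definable
in $M$ from $Y$. Since $M=\HOD^M[j(G)]$, it follows that $M$ satisfies
``$V=\HOD_Y$, and $Y$ is a bounded subset of $j(\kappa)$''. By
elementarity, $V=\HOD_X$ for some $X\subseteq\gamma$, where
$\gamma<\kappa$ is infinite. By Vop\v enka's theorem, $V$ is a generic
extension of $\HOD$ by a forcing of size at most $2^{2^\gamma}$, which is
less than $\kappa$.
\end{proof}

Claims 1 and 2 do not use UA, and the last step needs only that $\cH$ is
small. This yields the converse promised in the introduction.

\begin{theorem}\label{Converse}
Suppose that $V=\HOD[G]$, where $G$ is generic for $\FB\in\HOD$. Let
$\lambda\ge\kappa$ be regular with $|\FB|<\lambda$, and let $j:V\to M$ be
the ultrapower by a fine, $\kappa$-complete measure on
$P_\kappa(\lambda)$, where $\kappa$ is regular and uncountable. Then the
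following are equivalent.
\begin{enumerate}
\item $V$ is a generic extension of $\HOD$ by a forcing of size less
than $\kappa$.
\item Any two $\kappa$-complete ultrafilters with the same ultrapower
have the same ultrapower embedding.
\item Fewer than $2^\lambda$ distinct embeddings of $V$ into $M$ are
ultrapower embeddings of $\kappa$-complete ultrafilters.
\item $V=\HOD_X$ for some $X\in V_\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and write $V=\HOD[g]$, where $g$ is a bounded subset of
$\kappa$. Let $j_0$ and $j_1$ be $\kappa$-complete ultrapower embeddings
with the same target. By Lemma \ref{Agree} they agree on the ordinals,
and hence on $\HOD$. Both fix $g$. So for every name $\tau\in\HOD$ we
have $j_0(\tau_g)=j_0(\tau)_g=j_1(\tau)_g=j_1(\tau_g)$. This proves (2),
and (2) clearly implies (3). Since $\kappa$ is measurable, (4) implies
(1) by Vop\v enka's theorem.

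Assume (3), and define $s$, $Y$ and $\cH$ as in the proof of the Main
Theorem. By Claim 2, $\cH$ has size less than $2^\lambda$ in $V$. The map
$S\mapsto j(S)\cap s$ is an injection of $P(\lambda)$ into $P(s)^M$, and
$P(s)^M$ has size less than $j(\kappa)$ in $M$. So $j(\kappa)$ has size
at least $2^\lambda$ in $V$, and therefore $|\cH|^M<j(\kappa)$. Let
\[
\Delta=\{\min(H\mathbin{\triangle}H')\mid H,H'\in\cH,\ H\neq H'\}.
\]
In $M$, this set is ordinal definable from $Y$ and has size less than
$j(\kappa)$. Let $Y'$ be the image of $j(G)\cap\Delta$ under the
transitive collapse of $\Delta$. Distinct elements of $\cH$ have distinct
intersections with $\Delta$, so $j(G)$ is ordinal definable in $M$ from
the pair $(Y,Y')$. This pair has rank less than $j(\kappa)$, and (4)
follows by elementarity.
\end{proof}

We give three consequences of the Main Theorem. The first says that on a
tail starting below $\kappa$, the measures of $V$ and their comparisons
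are already present in $\HOD$.

\begin{corollary}\label{Down}
Assume UA, and let $\kappa$ be strongly compact. Then there is a cardinal
$\gamma<\kappa$ such that $V$ and $\HOD$ have the same cardinals above
$\gamma$, and every $\gamma^+$-complete ultrafilter on an ordinal is
generated by an ultrafilter of $\HOD$. Moreover, $\HOD$ satisfies that
any two $\gamma^+$-complete ultrafilters have a comparison.
\end{corollary}

\begin{proof}
Let $\gamma<\kappa$ be an infinite cardinal that bounds the size in
$\HOD$ of the forcing given by the Main Theorem. The first assertions
follow from the L\'evy--Solovay theorem. Let $U$ and $W$ be
$\gamma^+$-complete ultrafilters of $\HOD$ on $\lambda$. They generate
ultrafilters $U'$ and $W'$ in $V$, for which there are sequences
$\la D_x\mid x<\lambda\ra$ and $\la E_y\mid y<\lambda\ra$ satisfying
$(*)$. By Theorem \ref{Goldberg}(1), the terms of these sequences are
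ordinal definable, so each sequence is coded by a function from $\lambda$
to the ordinals. Because the forcing is small, such a function agrees
with one in $\HOD$ almost everywhere for $U'$, and likewise for $W'$. We
may therefore assume that both sequences are ordinal definable. Then
$\la D_x\cap\HOD\mid x<\lambda\ra$ and $\la E_y\cap\HOD\mid y<\lambda\ra$
belong to $\HOD$ and witness $(*)$ there for $U$ and $W$.
\end{proof}

The second consequence is that no large homogeneous forcing can produce a
model of UA with a strongly compact cardinal.

\begin{corollary}\label{Homogeneous}
Assume UA, and let $\kappa$ be strongly compact. If $V$ is a generic
extension of an inner model $V_0$ of ZFC by a weakly homogeneous forcing,
then $V$ is a generic extension of $V_0$ by a forcing of size less than
$\kappa$.
\end{corollary}

\begin{proof}
By homogeneity, $\HOD\subseteq V_0$. By the Main Theorem, $V$ is a generic
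extension of $\HOD$ by a complete Boolean algebra of size less than
$\kappa$. By the intermediate model theorem \cite[Lemma 15.43]{J}, $V$ is
a generic extension of $V_0$ by a quotient of this algebra.
\end{proof}

Finally, full strong compactness is more than we need in order to control
an initial segment of the universe.

\begin{corollary}\label{Local}
Assume UA. If $\nu>\kappa$ is inaccessible and $\kappa$ is $\lambda$
strongly compact for all $\lambda<\nu$, then $V_\nu\subseteq\HOD_X$ for
some $X\in V_\kappa$.
\end{corollary}

\begin{proof}
The model $V_\nu$ satisfies ZFC, UA and ``$\kappa$ is strongly compact''.
Apply the Main Theorem there, and note that a set ordinal definable from
$X$ in $V_\nu$ is ordinal definable from $X$ in $V$.
\end{proof}

\section{Increasing the Distance from HOD at Smaller Cardinals}\label{s3}

We turn to the other direction, in which the argument of \cite{ACH} is
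used to show that forcing adds no unwanted measures. Call a successor
cardinal $\delta$ {\em free} if no cardinal $\kappa\le\delta$ is $\delta$
supercompact. Adding a Cohen real does not change which cardinals are
free or which are measurable.

\begin{theorem}\label{Preserve}
Assume UA and the GCH, and let $c$ be a Cohen real over $V$. In $V[c]$,
let $I$ be a set of free cardinals with no measurable limit point. For
$\delta\in I$, let $\FQ_\delta$ be a ${<}\delta$-closed forcing such that
there is no measurable cardinal $\mu$ with $\delta<\mu\le|\FQ_\delta|$.
Let $G$ be generic over $V[c]$ for the full support product
$\FP=\prod_{\delta\in I}\FQ_\delta$. Then $V[c][G]$ satisfies UA, and its
countably complete ultrafilters on ordinals are exactly those generated by
the countably complete ultrafilters of $V$.
\end{theorem}

\begin{proof}
By the L\'evy--Solovay theorem, the countably complete ultrafilters of
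$V[c]$ on ordinals are exactly those generated by the ones in $V$, and
$V[c]$ satisfies UA and the GCH. So it is enough to compare $V[c][G]$ with
$V[c]$. Note that $\FP$ is countably closed.

Work in $V[c]$. Say that an ultrapower embedding $j$ with target $M$
{\em respects} $\FP$ if for every dense open $D\subseteq j(\FP)$ in $M$,
the set $\{q\in\FP\mid j(q)\in D\}$ is dense. By \L o\'s's theorem, $j_U$
respects $\FP$ if and only if for every family $\la O_x\ra$ of dense open
subsets of $\FP$, indexed by the underlying set of $U$, densely many
conditions belong to $O_x$ for $U$-almost all $x$. We claim that every
ultrapower embedding respects $\FP$.

Suppose first that $U$ is irreducible. We may assume that $U$ is uniform
on a cardinal $\lambda$. Let $\kappa$ be the critical point of $j_U$. If
there were $\delta\in I$ with $\kappa\le\delta\le\lambda$, then by Theorem
\ref{Goldberg}(4), $M_U$ would be closed under $\delta$-sequences. This
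would make $\kappa$ $\delta$ supercompact, contrary to the freeness of
$\delta$. So $\FP=\FP_0\times\FP_1$, where $\FP_0$ is the product over
$I\cap\kappa$ and $\FP_1$ is the product over the elements of $I$ above
$\lambda$. Since $\kappa$ is measurable, our hypotheses imply that
$I\cap\kappa$ is bounded in $\kappa$ and that $|\FP_0|<\kappa$. The
ordering $\FP_1$ is ${<}\lambda^+$-closed.

Let $\la O_x\mid x<\lambda\ra$ be dense open sets, and let
$(p_0,p_1)\in\FP$. Using the closure of $\FP_1$, choose by recursion a
descending sequence $\la t_x\mid x<\lambda\ra$ below $p_1$, together with
conditions $r_x\le p_0$, such that $(r_x,t_x)\in O_x$. Let $t$ lie below
every $t_x$. Since $|\FP_0|<\kappa$, there is $r$ such that $r_x=r$ for
$U$-almost all $x$. Then $(r,t)$ extends $(p_0,p_1)$ and belongs to $O_x$
for $U$-almost all $x$. So $j_U$ respects $\FP$.

Next, suppose that $j$ has target $M$ and respects $\FP$, and that
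$i:M\to P$ is the ultrapower by an irreducible ultrafilter of $M$. By
elementarity and the case just proved, $i$ respects $j(\FP)$ in $M$. If
$D\in P$ is dense open in $i(j(\FP))$, then $i^{-1}[D]$ belongs to $M$ and
is dense open in $j(\FP)$. Hence densely many $q$ satisfy $i(j(q))\in D$,
and $i\circ j$ respects $\FP$. The claim now follows from Theorem
\ref{Goldberg}(3).

Let $U\in V[c]$ be a countably complete ultrafilter on a set $K$, and let
$\dot Z$ be a name for a subset of $K$. For $x\in K$, let $O_x$ consist of
the conditions deciding whether $x\in\dot Z$. By the claim, some $q\in G$
belongs to $O_x$ for $U$-almost all $x$, and $q$ decides the same way for
$U$-almost all $x$. Thus $\dot Z_G$ contains or is disjoint from a set in
$U$. So $U$ generates an ultrafilter $U^*$ in $V[c][G]$. It is countably
complete, because $\FP$ adds no countable sequences of elements of $V[c]$.

The converse is Cummings's observation from \cite{ACH}. Let $U'$ be a
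countably complete ultrafilter on an ordinal $\lambda$ in $V[c][G]$, and
let $j$ be its ultrapower embedding. By Theorem \ref{Closure},
$j\restrict V$ is definable in $V$. Since $j(\tau_c)=j(\tau)_c$ for every
name $\tau\in V$, the restriction $j\restrict V[c]$ is definable in
$V[c]$. The ordinal $\alpha=[{\rm id}]_{U'}$ is available there as a
parameter, so
\[
U=U'\cap V[c]=\{Z\in P(\lambda)^{V[c]}\mid\alpha\in j(Z)\}
\]
belongs to $V[c]$. Now $U^*\subseteq U'$ and both are ultrafilters, so
$U'=U^*$.

Finally, we verify UA in $V[c][G]$. Any two countably complete
ultrafilters on an ordinal $\lambda$ have the form $U^*$ and $W^*$. In
$V[c]$, choose $D_x$ and $E_y$ satisfying $(*)$ for $U$ and $W$, and let
$R$ be the countably complete ultrafilter on $\lambda\times\lambda$
defined by either side of $(*)$. In $V[c][G]$, form the two sides of $(*)$
using $U^*$, $W^*$, $D_x^*$ and $E_y^*$. Each side defines an ultrafilter
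containing $R$. Since $R$ generates an ultrafilter, both are equal to
$R^*$. So $U^*$ and $W^*$ have a comparison.
\end{proof}

Our first application shows that the bound in the Main Theorem cannot be
improved.

\begin{corollary}\label{Sharp}
Assume UA and the GCH, let $\kappa$ be the least supercompact cardinal,
and let $\alpha<\kappa$. Then there is a forcing of size less than
$\kappa$ that preserves UA and forces $V\neq\HOD_X$ for all
$X\in V_\alpha$.
\end{corollary}

\begin{proof}
A cardinal $\gamma<\kappa$ that is $\lambda$ supercompact for all
$\lambda<\kappa$ would be supercompact. So for each $\gamma<\kappa$ there
is a least $h(\gamma)<\kappa$ such that $\gamma$ is not $h(\gamma)$
supercompact. Choose a singular cardinal $\eta<\kappa$ that is closed
under $h$ and greater than $|V_{\alpha+\omega}|$. Then $\delta=\eta^+$ is
free, since every inaccessible cardinal $\gamma\le\delta$ lies below
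$\eta$.

Apply Theorem \ref{Preserve} with $I=\{\delta\}$ and
$\FQ_\delta=\add(\delta,1)^{V[c]}$. The model $V[c][G]$ satisfies UA.
Every $X$ in its $V_\alpha$ belongs to $V[c]$, by closure. Since
$\FQ_\delta$ is weakly homogeneous, $\HOD_X$ as computed in $V[c][G]$ is
contained in $V[c]$, and so it does not contain $G$.
\end{proof}

Next we show that a proper class of Woodin cardinals cannot replace the
strongly compact cardinal, even in Goldberg's original theorem. The theory
assumed in the following corollary holds in the fine structural models
with a proper class of Woodin cardinals (see \cite[Chapter 2]{G1}).

\begin{corollary}\label{Woodin}
If UA and the GCH are consistent with a proper class of Woodin cardinals,
then it is consistent that UA holds, there is a proper class of Woodin
cardinals, $V\neq\HOD_X$ for every set $X$, and the GCH fails at a proper
class of cardinals. In particular, $V$ is then not a generic extension of
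$\HOD$.
\end{corollary}

\begin{proof}
We may assume that there is no supercompact cardinal. For if $\kappa$ is
the least one, then $V_\kappa$ has none and still satisfies the
hypothesis. The closure argument in the proof of Corollary \ref{Sharp} now
gives a proper class of free cardinals. By recursion, let $\theta_\xi$ be
the least Woodin cardinal above $\sup_{\zeta<\xi}\delta_\zeta$, and let
$\delta_\xi$ be the least free cardinal above $\theta_\xi$. If the class
of all $\delta_\xi$ has an inaccessible limit point, we cut the universe
off at the least one. So we may assume that it has none.

Add a Cohen real $c$. Over $V[c]$, force with the product of the orderings
$\add(\delta_\xi,\delta_\xi^{++})^{V[c]}$, taken with set supports. Let $G$
be generic, and let $G_\xi$ be its restriction to the coordinates below
$\xi$. The product of these coordinates has size less than $\theta_\xi$,
and the product of the others is ${<}\delta_\xi$-closed in $V[c]$. By
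Easton's analysis of such products, $V[c][G]$ satisfies ZFC and has the
same $V_{\theta_\xi+1}$ as $V[c][G_\xi]$. Hence each $\theta_\xi$ remains
Woodin. The same analysis shows that $\delta_\xi$, $\delta_\xi^+$ and
$\delta_\xi^{++}$ are preserved, so the GCH fails at $\delta_\xi$.

Each $V[c][G_\xi]$ satisfies UA by Theorem \ref{Preserve}. Since $(*)$
depends only on $V_{\lambda+\omega}$, so does $V[c][G]$. Finally, any set
$X$ belongs to some $V[c][G_\xi]$. The rest of the product is weakly
homogeneous, so $\HOD_X$ is contained in $V[c][G_\xi]$, which is not all
of $V[c][G]$.
\end{proof}

The same forcing limits the effect of UA on cardinal arithmetic. Goldberg
\cite[Theorem 4.1]{G3} showed that if UA holds and $\kappa$ is
$\kappa^{++}$ supercompact, then the GCH holds at $\kappa$, $\kappa^+$ and
$\kappa^{++}$. This does not extend to the next cardinal.

\begin{corollary}\label{GCH}
Assume UA and the GCH, and let $\kappa$ be the least cardinal that is
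$\kappa^{++}$ supercompact. Then there is a forcing extension in which UA
holds, $\kappa$ is $\kappa^{++}$ supercompact, and the GCH fails at
$\kappa^{+++}$.
\end{corollary}

\begin{proof}
Let $\delta=\kappa^{+++}$. If some $\gamma\le\delta$ were $\delta$
supercompact, then $\gamma\le\kappa$, and $\gamma$ would be
$2^{\gamma^{++}}$ supercompact. By reflection, some $\gamma'<\gamma$ would
be $(\gamma')^{++}$ supercompact, contrary to the choice of $\kappa$. So
$\delta$ is free. Apply Theorem \ref{Preserve} with $I=\{\delta\}$ and
$\FQ_\delta=\add(\delta,\delta^{++})^{V[c]}$. This preserves cardinals and
adds no subsets of $P_\kappa(\kappa^{++})$ to $V[c]$, so $\kappa$ remains
$\kappa^{++}$ supercompact.
\end{proof}

The proof of Theorem \ref{Preserve} needs the coordinates of the product
to be bounded below every measurable cardinal. For this reason it does not
recover Kaplan's theorem on strong cardinals, where the coordinates are
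cofinal in the strong cardinal. We end with some questions that our
arguments leave open.

\begin{enumerate}

\item Under UA, how much compactness of $\kappa$ is needed to conclude
that $V_\kappa\subseteq\HOD_X$ for some $X\in V_\kappa$? Corollary
\ref{Local} gives an upper bound. Is $2^\kappa$ supercompactness enough?

\item Does UA together with a proper class of strong cardinals imply that
$V$ is a generic extension of $\HOD$? By Corollary \ref{Woodin}, a proper
class of Woodin cardinals does not suffice.

\item Assume UA, and let $\kappa$ be extendible. Usuba \cite{U} showed
that $V$ is then a generic extension of its mantle. Can the forcing be
taken to have size less than $\kappa$? Our argument makes the generic
filter definable from a small parameter, which is not the same as placing
it in a small extension of the mantle.

\item If the equivalent conditions of Theorem \ref{Converse} fail and $j$
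is a $\lambda$ supercompactness embedding, must there be $2^{2^\lambda}$
ultrapower embeddings of $V$ into $M$? Our proof gives $2^\lambda$.

\item Can the GCH be removed from the hypothesis of Corollary
\ref{Sharp}?

\end{enumerate}

\end{document}
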